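\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ur}{\underline\rho}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{On the diffusive limit of BGK-type equations with density dependent collision rates: optimal rate, vacuum and loss of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
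\maketitle

\begin{abstract}
We study the diffusive limit of the BGK-type equation with collision rate $\rho^\alpha$, $\alpha\in\R$. On the torus, for arbitrary data between two Maxwellians, we prove that the distance to the solution of the nonlinear diffusion equation is of order exactly $\eps$. No regularity or preparation of the data is needed. We then remove the lower Maxwellian bound and obtain an algebraic rate, uniformly in time, for every $\alpha$. Finally, we identify the limit of finite mass solutions in $\R^d$, $d\ge2$. In the critical case $d=2$, $\alpha=1$, the limit equation has infinitely many solutions. For continuous well-prepared data we show that the kinetic equation selects the maximal one, which loses mass at the rate $4\pi$.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

This paper determines how fast, and to what, the solutions of
\begin{equation}\label{eq:kin}
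\partial_t f_\eps+\frac1\eps v\cdot\nabla_xf_\eps=\frac1{\eps^2}\rho_\eps^\alpha\,(\rho_\eps\M-f_\eps),\qquad f_\eps(0)=f_\ini,
\end{equation}
converge as $\eps\to0$. Here $x$ belongs to the unit torus $\T^d$ or to $\R^d$, $v\in\R^d$, $\alpha\in\R$, $\rho_\eps=\int f_\eps\dd v$ and $\M(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$. The formal limit is $u(t,x)\M(v)$, where
\begin{equation}\label{eq:diff}
\partial_tu=\nabla\cdot(u^{-\alpha}\nabla u)=\Delta\Phi(u),\qquad
\Phi(s)=\frac{s^{1-\alpha}}{1-\alpha}\ \ (\alpha\ne1),\qquad \Phi(s)=\log s\ \ (\alpha=1).
\end{equation}

Evans, Morris and Yolda\c{s} \cite[Theorem 2.3]{EMY} justified this limit on $\T^d$. They assume that $A^{-1}\M\le f_\ini\le A\M$, and that $f_\ini$ is within distance $\eps'$ of $\tilde\rho_\ini\M$ for some $\tilde\rho_\ini\in C^2$ with values in $[A^{-1},A]$. Writing $\tilde\rho$ for the solution of \eqref{eq:diff} with datum $\tilde\rho_\ini$, they prove
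\begin{equation}\label{eq:EMY}
\sup_{t\ge0}\|f_\eps(t)-\tilde\rho(t)\M\|_{L^2_{x,v}(\M^{-1})}\le C(\eps+\eps')^\gamma .
\end{equation}
Their argument gives an exponent $\gamma\le1/8$ which depends on $\alpha$, $A$, $d$ and $\|\tilde\rho_\ini\|_{C^2}$.

\medskip
We improve this result in three directions.
\begin{itemize}
\item[\textbf{(i)}] \textbf{The optimal rate.} Estimate \eqref{eq:EMY} holds with $\gamma=1$. For measurable, ill-prepared data the error at time $t$ is at most $C\eps/\sqrt t$. Its $L^2$ norm in time is comparable to $\eps$ times the initial distance to equilibrium, so the order $\eps$ is attained by every datum other than an equilibrium.
\item[\textbf{(ii)}] \textbf{Removal of the lower bound.} For every $\alpha\in\R$, estimate \eqref{eq:EMY} holds when $0\le f_\ini\le A\M$, with $\gamma$ depending only on $\alpha$. In this class $\gamma=1$ is false for $\alpha>1$.
\item[\textbf{(iii)}] \textbf{The limit in the whole space.} Let $d\ge2$ and let the mass be finite. If $\alpha<1$, the limit solves \eqref{eq:diff}. If $\alpha\ge1$ and $(d,\alpha)\ne(2,1)$, all the mass escapes instantly. If $(d,\alpha)=(2,1)$ and the datum is continuous and well prepared, the limit is the maximal solution of $\partial_tu=\Delta\log u$.
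\end{itemize}

\paragraph{Outline of paper.} The rest of this section describes the models, the ideas of the proofs and earlier work. Section \ref{sec:main} contains the statements and some identities used throughout. We prove (i) in Section \ref{sec:sharp}, (ii) in Section \ref{sec:vac}, and (iii) in Sections \ref{sec:whole} and \ref{sec:crit}.

\subsection{The models}

\paragraph{The kinetic equations.} The mean free path in \eqref{eq:kin} is $\eps\rho_\eps^{-\alpha}$. Between two Maxwellians it is uniformly small. If $\alpha>0$ and vacuum is allowed, it may be macroscopic, and collisional and ballistic regions coexist. Moreover $\rho^\alpha(\rho\M-f)$ is then not increasing in $\rho$, so the usual comparison arguments do not apply.

\paragraph{The limit equations.} Equation \eqref{eq:diff} is of porous medium type for $\alpha<0$ and of fast diffusion type for $\alpha>0$; see \cite{V07}. In $\R^d$, $d\ge2$, it has no finite mass solutions when $\alpha\ge1$, except if $(d,\alpha)=(2,1)$ \cite{V92}. In that case an integrable datum has infinitely many solutions. They lose mass at infinity at a rate which can be prescribed, provided that it is at least $4\pi$ \cite{DP95,VER96}. The rate $4\pi$ characterises the maximal solution \cite{RVE97}.

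\subsection{Motivations and open questions}

The first open question in \cite[Section 1.2]{EMY} is the limit of finite mass solutions in the whole space, in particular for $d=2$, $\alpha=1$. Result (iii) answers it.

Our proofs use three main tools. The first is the momentum balance for $\Phi(f_\eps/\M)$, which expresses the flux as $-\nabla\Phi(\rho_\eps)$ up to derivatives of small terms and a quadratic error. The leading part of this error is odd in $v$ and drops out, which gives (i). The second is an estimate along particle paths of the time needed to fill vacuum, which gives (ii). The third concerns the critical case, where the loss of mass is decided in a far region in which the diffusion approximation fails. We control that region with the explicit subsolution \eqref{eq:H}.

Several questions remain open. We do not find the best exponent in (ii). We do not treat $\alpha\ge1$ on the real line, or rough data in the critical case. For $\alpha<0$ the collision rate is infinite in vacuum; there we work with limits of positive solutions and do not discuss their uniqueness.

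\subsection{State of the art}

The closest work is \cite{EMY}, which follows the strategy of Anceschi and Zhu \cite{AZ24} for a Fokker--Planck analogue of \eqref{eq:kin}. Recently, Kogelbauer \cite{K26} constructed invariant hydrodynamic manifolds for \eqref{eq:kin} near positive Maxwellians. Nonlinear diffusions have been derived from other collision operators in \cite{DMOS07,BDM26}. For radiative transfer they were obtained in \cite{BGP87} by a Hilbert expansion and in \cite{BGPS88} by compactness.

\paragraph{Discrete velocity models.} Lions and Toscani \cite{LT97} treated Carleman-type models with $\alpha<1$ by the div-curl lemma, and our proof of (iii) for $\alpha<1$ follows their method. The theory for two velocities was extended to $|\alpha|\le1$ in \cite{SV05,GS07} and to $1<\alpha<4/3$ in \cite{ST09}. Choi and Lee \cite{CL15} studied a multidimensional model with $|\alpha|\le1$ which has a comparison principle. For $d=2$, $\alpha=1$, their hypotheses force infinite mass, and they obtain some weak solution along a subsequence. Like their barriers, our Lemma \ref{lem:cons} rests on a second order expansion. A selection result at the parabolic level is due to Hui \cite{H99}, who obtained the maximal solution from \eqref{eq:diff} as $\alpha\uparrow1$.

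We also use the monotonicity of \eqref{eq:diff} in $H^{-1}$ \cite{B71} and the half-relaxed limits of Barles and Perthame \cite{BP87}.

\section{Preliminary and main results}\label{sec:main}

\subsection{Main results}

We work with $h_\eps=f_\eps/\M$ and $0<\eps\le1$, and usually drop the index $\eps$. Set
\[
\av\phi=\int\phi\,\M\dd v,\qquad\|\phi\|^2=\int\av{|\phi|^2}\dd x ,
\]
so that $\|h-u\|=\|f-u\M\|_{L^2_{x,v}(\M^{-1})}$. Equation \eqref{eq:kin} becomes
\begin{equation}\label{eq:h}
\eps^2\partial_th+\eps v\cdot\nabla h=\rho^\alpha(\rho-h),\qquad\rho=\av h,\qquad h(0)=h_\ini .
\end{equation}
Throughout, $A>1$, $\rho_\ini=\av{h_\ini}$, $m=\int\rho_\ini\dd x$, and $u$ is the solution of \eqref{eq:diff} with datum $\rho_\ini$. Solutions with vacuum are defined in Section \ref{ssec:wp}. On the torus we measure roughness and lack of preparation by
\[
\K(\ell)=\inf_{\phi\in H^1(\T^d)}\big(\|h_\ini-\phi\|+\ell\|\nabla\phi\|\big).
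\]
This function is nondecreasing, $\K(2\ell)\le2\K(\ell)$, and $\K(\ell)\le\|h_\ini-m\|$.

\begin{thm}[Optimal rate]\label{thm:sharp}
Let $\alpha\in\R$ and $A^{-1}\le h_\ini\le A$ on $\T^d\times\R^d$. There is $C=C(\alpha,A,d)$ such that the following holds for all $\eps\in(0,1]$.
\begin{itemize}
\item[(a)] For all $t>0$,
\[
\|h_\eps(t)-u(t)\|\le C\min\Big\{1,\frac\eps{\sqrt t}\Big\}\,\K(\sqrt t).
\]
\item[(b)] We have $\sup_t\|h_\eps(t)-u(t)\|\ge C^{-1}\eps\|h_\ini-m\|$ and
\[
C^{-1}\eps\|h_\ini-m\|\le\Big(\int_0^\infty\|h_\eps-u\|^2\dd t\Big)^{1/2}\le C\eps\|h_\ini-m\| .
\]
\item[(c)] Let $\tilde\rho$ solve \eqref{eq:diff} with a H\"older continuous datum $\tilde\rho_\ini\in H^1(\T^d)$ with values in $[A^{-1},A]$. If $\|h_\ini-\tilde\rho_\ini\|\le\eps'$, then
\[
\sup_{t\ge0}\|h_\eps(t)-\tilde\rho(t)\|\le C'(\eps+\eps'),
\]
where $C'$ depends only on $\alpha,A,d$ and the H\"older and $H^1$ bounds of $\tilde\rho_\ini$.
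\end{itemize}
\end{thm}

\begin{thm}[Vacuum]\label{thm:vac}
For every $\alpha\in\R$ there is $\gamma=\gamma(\alpha)>0$ such that the following holds whenever $0\le h_\ini\le A$ on $\T^d\times\R^d$ and $\eps\in(0,1]$.
\begin{itemize}
\item[(a)] $\|h_\eps(t)-u(t)\|\le C\eps^\gamma$ for a.e.\ $t\ge\eps^\gamma$, with $C=C(\alpha,A,d)$.
\item[(b)] Let $\tilde\rho$ solve \eqref{eq:diff} with a Lipschitz datum $0\le\tilde\rho_\ini\le A$. If $\|h_\ini-\tilde\rho_\ini\|\le\eps'$, then
\[
\|h_\eps(t)-\tilde\rho(t)\|\le C'(\eps+\eps')^\gamma\qquad\text{for a.e. }t\ge0,
\]
where $C'$ depends only on $\alpha,A,d$ and a bound for $\|\nabla\tilde\rho_\ini\|_\infty$.
\end{itemize}
If $\alpha>0$, then (b) is false for every $\gamma>1/\alpha$, even for smooth data with $\eps'=0$.
\end{thm}

\begin{thm}[Whole space]\label{thm:whole}
Let $d\ge2$, $0\le h_\ini\le A$ on $\R^d\times\R^d$, and $0<m<\infty$. In each of the following cases,
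\[
\lim_{\eps\to0}\int_0^T\!\!\int_{B_R}\av{|h_\eps-u|^2}\dd x\dd t=0\qquad\text{for all }T,R>0 .
\]
\begin{itemize}
\item[(a)] $\alpha<1$, and $u$ is the unique nonnegative weak solution of \eqref{eq:diff} with datum $\rho_\ini$ such that $u\in L^\infty_t(L^1\cap L^\infty)$ and $\nabla\Phi(u)\in L^2_{t,x}$.
\item[(b)] $\alpha\ge1$, $(d,\alpha)\ne(2,1)$, and $u=0$.
\item[(c)] $(d,\alpha)=(2,1)$, $h_\ini=\rho_\ini(x)$ is continuous, and $u$ is the maximal solution of $\partial_tu=\Delta\log u$, extended by zero after its extinction time. Thus $\int u(t)\dd x=(m-4\pi t)_+$.
\end{itemize}
\end{thm}

\begin{remark}
For $0\le s\le1$, a Fourier truncation gives $\K(\ell)\le\|h_\ini-\rho_\ini\|+C\ell^s\|\rho_\ini\|_{H^s}$. So Theorem \ref{thm:sharp}(a) gives the rate $\eps^s$, uniformly in time, for well-prepared data in $H^s$.
\end{remark}

We write $a\lesssim b$ if $a\le Cb$ with $C=C(\alpha,A,d)$. In the whole space $C$ may also depend on $m$.

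\subsection{Well-posedness}\label{ssec:wp}

If $h_\ini$ lies between two positive constants, \eqref{eq:h} has a unique solution on $\T^d$, and it obeys the same bounds \cite[Theorem 2.1]{EMY}. The same fixed point argument works in $\R^d$ for data which differ from a positive constant by a function in $L^1(\M\dd v\dd x)$.

Now let $0\le h_\ini\le A$ have finite mass. If $\alpha\ge0$, write the collision term as $G(h)-A^\alpha h$, where $G(h)=\rho^{1+\alpha}+(A^\alpha-\rho^\alpha)h$. For $0\le h\le A$ we have $0\le G(h)\le A^{1+\alpha}$. The map $G$ is Lipschitz in $L^1(\M\dd v)$, because for $\rho_1\le\rho_2$
\[
\av{|\rho_1^\alpha h_1-\rho_2^\alpha h_2|}\le\rho_2^\alpha\av{|h_1-h_2|}+\rho_2^{1+\alpha}-\rho_1^{1+\alpha}.
\]
Picard iteration therefore gives a unique solution with $0\le h\le A$, which depends continuously on the datum in $L^1$. For $\alpha=1$ the iteration also converges uniformly, so continuous data give continuous solutions.

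If $\alpha<0$ and $\inf h_\ini=0$, a \emph{solution} means any weak-$*$ limit point, as $\sigma\downarrow0$, of the solutions with data $h_\ini+\sigma$.

For \eqref{eq:diff} with data between two positive constants we use the classical uniformly parabolic theory \cite{LSU,V07}. Solutions are smooth for $t>0$ and satisfy the comparison and $L^1$-contraction principles. For bounded $\rho_\ini\ge0$, let $u^\delta$ be the solution with datum $\rho_\ini+\delta$. On $\T^d$, the solution $u$ is the decreasing limit of $u^\delta$ as $\delta\downarrow0$. It inherits the contraction property, and $\|u^\delta(t)-u(t)\|_{L^1}=\delta$.

In $\R^2$ with $\alpha=1$ we use the following result \cite{RVE97,VER96}. If $0\le\rho_\ini\in L^1\cap L^\infty$ has mass $m>0$, there is a smooth positive solution $u$ on $(0,m/4\pi)\times\R^2$ with datum $\rho_\ini$ and $\int u(t)\dd x=m-4\pi t$. It lies above every other bounded, smooth, positive solution that takes the datum $\rho_\ini$ in $L^1$. This is the maximal solution.

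\subsection{Preliminary results on hydrodynamic quantities}

Let $g=h-\rho$ and $J=\eps^{-1}\av{vg}$. Then $\partial_t\rho+\nabla\cdot J=0$ and $\eps|J|\le\av{g^2}^{1/2}$. In this subsection we assume $\alpha\ge0$ or $\inf h_\ini>0$. Then $h$ is Lipschitz along almost every characteristic, and the chain rule applies.

For convex $\eta\in C^1([0,A])$ we have
\begin{equation}\label{eq:entid}
\ddt\int\av{\eta(h)}\dd x=-\frac1{\eps^2}\int\rho^\alpha\av{(\eta'(h)-\eta'(\rho))g}\dd x .
\end{equation}
Subtracting from $\eta$ its tangent at $0$ gives
\begin{equation}\label{eq:ent}
\int_0^\infty\!\!\int\rho^\alpha\av{(\eta'(h)-\eta'(\rho))g}\le\eps^2m\,(\eta'(A)-\eta'(0)),
\qquad\int_0^\infty\!\!\int\rho^\alpha\av{g^2}\lesssim\eps^2 .
\end{equation}
For the data $h_\ini+\sigma$ in $\R^d$ one subtracts the tangent at $\sigma$ and replaces $A$ by $A+1$. On the torus we also have, for $\phi\in H^1(\T^d)$,
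\begin{equation}\label{eq:phi}
\frac12\ddt\|h-\phi\|^2+\frac1{\eps^2}\int\rho^\alpha\av{g^2}\dd x=-\int J\cdot\nabla\phi\dd x .
\end{equation}

Below, $\hat v$ denotes either $v$ or the \emph{truncated velocity} $c_\eps v\mathbf 1_{|v|\le V}$. Here $V=4\sqrt{\log(e/\eps)}$, and $c_\eps$ is chosen so that $\av{\hat v\otimes v}=I$. Then $c_\eps\to1$, and $\hat J=\eps^{-1}\av{\hat vg}$ satisfies $|J-\hat J|\lesssim\eps$.

\begin{lem}\label{lem:darcy}
For $\Psi\in C^1([0,A])$ we have, in the sense of distributions,
\begin{equation}\label{eq:darcy}
\rho^\alpha\Psi'(\rho)\hat J+\nabla\Psi(\rho)=-\eps\partial_tP-\nabla\cdot E-N,
\end{equation}
where
\[
P=\av{\hat v(\Psi(h)-\Psi(\rho))},\quad E=\av{\hat v\otimes v\,(\Psi(h)-\Psi(\rho))},\quad N=\frac{\rho^\alpha}\eps\av{\hat v(\Psi'(h)-\Psi'(\rho))g}.
\]
Moreover $|P|+|E|\lesssim\|\Psi'\|_\infty\av{g^2}^{1/2}$. For the truncated velocity, $\|N\|_{L^1_{t,x}}\lesssim\eps V\operatorname{Var}(\Psi')$, where $\operatorname{Var}$ is the total variation on $[0,A]$.
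\end{lem}

\begin{proof}
Multiply $(\eps\partial_t+v\cdot\nabla)\Psi(h)=-\eps^{-1}\rho^\alpha\Psi'(h)g$ by $\hat v$ and average in $v$. The bounds on $P$ and $E$ follow from the Cauchy--Schwarz inequality. For $N$, apply \eqref{eq:ent} with $\eta'(s)$ equal to the variation of $\Psi'$ on $[0,s]$.
\end{proof}

\begin{lem}\label{lem:Hm}
Let $U$ solve $\partial_tU=\Delta\Psi(U)$ on $\T^d$ with $U(0)=\rho_\ini$, $0\le U\le A$ and $\nabla\Psi(U)\in L^2_{t,x}$. Set $z=\rho-U$, $\psi=(-\Delta)^{-1}z$ and $Z=J-\rho^\alpha\Psi'(\rho)\hat J$. Then $\|\nabla^2\psi\|=\|z\|$, $\|\partial_t\nabla\psi\|\le\|J+\nabla\Psi(U)\|$, and
\begin{multline}\label{eq:Hm}
\ddt\Big(\frac12\|\nabla\psi\|^2+\eps\int P\cdot\nabla\psi\Big)+\int(\Psi(\rho)-\Psi(U))z\\
=\eps\int P\cdot\partial_t\nabla\psi+\int E:\nabla^2\psi+\int(Z-N)\cdot\nabla\psi .
\end{multline}
\end{lem}

\begin{proof}
The function $z$ has mean zero and $\partial_tz=-\nabla\cdot(J+\nabla\Psi(U))$. So $\partial_t\nabla\psi$ is the orthogonal projection of $J+\nabla\Psi(U)$ onto gradients, and
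\[
\frac12\ddt\|\nabla\psi\|^2=\int(J+\nabla\Psi(U))\cdot\nabla\psi .
\]
Since $\nabla\psi$ is locally $H^1$ in $(t,x)$, we may use it as a test function in \eqref{eq:darcy}. This gives \eqref{eq:Hm}.
\end{proof}

\section{Optimal diffusive asymptotics}\label{sec:sharp}

In this section $A^{-1}\le h_\ini\le A$ and $b=\nabla\Phi(u)$. Functions on $\T^d$ are extended periodically. For rough data $|b|^2$ can be as large as $1/t$, which defeats a Gr\"onwall argument in $L^2$. We therefore couple a time-weighted $L^2$ estimate to the $H^{-1}$ identity \eqref{eq:Hm}.

\subsection{A priori estimates}

\begin{lem}\label{lem:apriori}
For $t,T,R>0$, $s\ge0$ and $y\in\R^d$,
\begin{gather}
\|b(t)\|_\infty\lesssim t^{-1/2},\qquad t\|\nabla b(t)\|^2+t^2\|\partial_tb(t)\|^2\lesssim\|b(t/2)\|^2,\label{eq:par}\\
\sup_{t\le T}\big(\|h-u\|^2+\|g\|^2+t\|b\|^2\big)+\int_0^T\big(\eps^{-2}\|g\|^2+\|b\|^2\big)\dd t\lesssim\K(\sqrt T)^2,\label{eq:K}\\
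\int_s^{s+R^2}\!\!\int_{B_R(y)}\av{g^2}\dd x\dd t\lesssim\eps^2R^d.\label{eq:loc}
\end{gather}
\end{lem}

\begin{proof}
The interior De Giorgi--Nash and Schauder estimates and scaling give $|\nabla^ku(t)|\le C_kt^{-k/2}$. Since $\partial_tb=\nabla(u^{-\alpha}\nabla\cdot b)$, the norm $\|b(t)\|$ is nonincreasing. Each component $p$ of $\nabla u$ solves the linear equation $\partial_tp=\Delta(u^{-\alpha}p)$. After rescaling $(t/2,t)\times B_{\sqrt t}(y)$ to unit size, its coefficients have bounded derivatives of all orders. Interior $L^2$ estimates, integrated over $y\in\T^d$, give
\[
t^k\|\nabla^kp(t)\|^2\lesssim\frac1t\int_{t/2}^t\|p\|^2\lesssim\|b(t/2)\|^2,\qquad k\le2 .
\]
This proves \eqref{eq:par}.

By \eqref{eq:phi} and Young's inequality,
\[
\|h(t)-\phi\|^2+\eps^{-2}\int_0^t\|g\|^2\lesssim\|h_\ini-\phi\|^2+t\|\nabla\phi\|^2 .
\]
Testing \eqref{eq:diff} with $u-\phi$ gives the same bound for $\|u(t)-\phi\|^2+\int_0^t\|b\|^2$. As $\|g\|\le\|h-u\|$ and $\|b\|$ is nonincreasing, \eqref{eq:K} follows.

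For \eqref{eq:loc}, take a cut-off $\chi$ equal to $1$ on $B_R(y)$, supported in $B_{2R}(y)$, with $|\nabla\chi|\lesssim1/R$. Then
\[
\ddt\int\chi^2\av{h^2}+\frac2{\eps^2}\int\chi^2\rho^\alpha\av{g^2}=\frac2\eps\int\chi\nabla\chi\cdot\av{v(h^2-\rho^2)}\lesssim\frac1\eps\int\chi|\nabla\chi|\av{g^2}^{1/2}.
\]
Apply Young's inequality and integrate in time.
\end{proof}

\subsection{Asymptotics after the initial layer}

We use Lemma \ref{lem:Hm} with $\Psi=\Phi$ on $[A^{-1},A]$, $U=u$ and $\hat v=v$, so that $Z=0$. Let $G=-\eps v\cdot b$ be the first Hilbert corrector, and set
\[
w=h-u-G,\qquad w^\perp=w-z=g-G,\qquad D=\eps^{-2}\|w^\perp\|^2 .
\]
Since $J+b=\eps^{-1}\av{vw^\perp}$, we have $\|\partial_t\nabla\psi\|^2\le D$.

\begin{prp}\label{prp:X}
There is $L=L(\alpha,A,d)\ge1$ such that, for $t_0=L\eps^2$ and $T=2^kt_0$ with $k\ge1$,
\[
X:=\sup_{t_0\le t\le T}\big(\|\nabla\psi\|^2+t\|w\|^2\big)+\int_{t_0}^T\big(\|z\|^2+tD\big)\dd t\lesssim\eps^2\K(\sqrt T)^2 .
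\]
\end{prp}

\begin{proof}
Write $\K=\K(\sqrt T)$ and note that $X<\infty$. Implicit constants are independent of $L$ until $L$ is fixed at the end.

\emph{Step 1: the weighted $L^2$ estimate.} Using $\nabla u=u^\alpha b$ and $\partial_tu=\nabla\cdot b$, we find
\[
\partial_tw+\frac1\eps v\cdot\nabla w+\frac{\rho^\alpha}{\eps^2}w^\perp=\frac{\rho^\alpha-u^\alpha}\eps\,v\cdot b+(v\otimes v-I):\nabla b+\eps v\cdot\partial_tb .
\]
The right side has zero average in $v$, so in the energy estimate it is paired only with $w^\perp$. Young's inequality and \eqref{eq:par} give, for $t\ge\eps^2$,
\[
\ddt\|w\|^2+cD\lesssim\frac{\|z\|^2}t+\eps^2\|\nabla b\|^2+\eps^4\|\partial_tb\|^2\lesssim\frac{\|z\|^2+\eps^2\|b(t/2)\|^2}t .
\]
Multiply by $t$ and integrate. For $t\ge t_0$ we have $\|w\|^2=\|z\|^2+\eps^2D\le\|z\|^2+tD/L$. Also $\|w(t_0)\|\lesssim\K$ by \eqref{eq:K}. Hence, for large $L$,
\begin{equation}\label{eq:s1}
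\sup_{[t_0,T]}t\|w\|^2+\int_{t_0}^TtD\lesssim L\eps^2\K^2+\int_{t_0}^T\|z\|^2 .
\end{equation}

\emph{Step 2: the $H^{-1}$ estimate.} By \eqref{eq:K},
\[
\|\nabla\psi(t_0)\|^2\le t_0\int_0^{t_0}\|J+b\|^2\lesssim L\eps^2\K^2,\qquad\sup_{t\le T}\|P\|\lesssim\K,
\]
and $\int_0^T(\|P\|^2+\|E\|^2+\eps^2\|J+b\|^2)\lesssim\eps^2\K^2$. Moreover $(\Phi(\rho)-\Phi(u))z\gtrsim z^2$. Integrating \eqref{eq:Hm}, applying Young's inequality and then using \eqref{eq:s1}, we obtain
\begin{equation}\label{eq:s2}
X\lesssim L\eps^2\K^2+\int_{t_0}^T\!\!\int|N||\nabla\psi| .
\end{equation}

\emph{Step 3: cancellation in $N$.} By Taylor's formula,
\[
(\Phi'(h)-\Phi'(\rho))g=\big(\Phi''(\rho)+O(|g|)\big)g^2,\qquad g^2=G^2+w^\perp(g+G).
\]
Now $\av{vG^2}=0$ by parity, and $|g|\le A$. With $\omega=\av{|v|^2g^2}^{1/2}$, it follows that
\[
|N|\lesssim\eps^{-1}\av{|w^\perp|^2}^{1/2}(\omega+\eps|b|)+\eps|b|^2\av{g^2}^{1/2}.
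\]
We use $|b|\lesssim t^{-1/2}$, $\int_{t_0}^\infty\eps^2t^{-2}\dd t=1/L$ and the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{eq:s3}
\int_{t_0}^T\!\!\int|N||\nabla\psi|\lesssim X^{1/2}Y^{1/2}+L^{-1/2}X+\eps\K X^{1/2},\qquad Y:=\int_{t_0}^T\!\!\int\frac{\omega^2|\nabla\psi|^2}t .
\end{equation}

\emph{Step 4: the bound on $Y$.} We have $\omega^2\lesssim\av{g^2}^{1/2}\lesssim1$. By \eqref{eq:loc}, the mean of $\omega^2$ over any cylinder $Q=I\times B_R(y)$ with $|I|=R^2$ is $\lesssim\eps/R$. Split $\nabla\psi$ into its mean over $Q$ and the remainder. The Poincar\'e inequality in $(t,x)$ gives
\[
\int_Q\omega^2|\nabla\psi|^2\lesssim\int_Q\Big(R^2|\nabla^2\psi|^2+R^4|\partial_t\nabla\psi|^2+\frac\eps R|\nabla\psi|^2\Big).
\]
After integration over $y\in\T^d$, the same holds with $Q$ replaced by $I\times\T^d$. Divide $[s,2s]\subset[t_0,T]$ into $n$ equal intervals, so that $R^2=s/n$. Then
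\[
\int_s^{2s}\!\!\int\frac{\omega^2|\nabla\psi|^2}t\lesssim\frac1n\int_s^{2s}\big(\|z\|^2+tD\big)+\eps\sqrt{\frac ns}\,X .
\]
Summing over $s=2^jt_0$ gives $Y\lesssim(1/n+\sqrt{n/L})X$. Choose $L=n^3$. Then \eqref{eq:s2} and \eqref{eq:s3} yield
\[
X\lesssim n^3\eps^2\K^2+n^{-1/2}X+\eps\K X^{1/2},
\]
and the claim follows by fixing $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
For $t\le t_0$, part (a) is contained in \eqref{eq:K}. For $t>t_0$, apply Proposition \ref{prp:X} with $T\in[t,2t)$, and use $\|h-u\|\le\|w\|+\eps\|b\|$ and \eqref{eq:K}.

Since $\|h-u\|^2=\|z\|^2+\|g\|^2$, the upper bound in (b) follows from the same two estimates as $T\to\infty$. For the lower bounds, the Poincar\'e inequality gives $\|u(t)-m\|\le e^{-ct}\|h_\ini-m\|$. Together with (a), this provides $T=T(\alpha,A,d)$ such that $\|h(T)-m\|\le\frac12\|h_\ini-m\|$. Then \eqref{eq:phi} with $\phi=m$ gives
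\[
\int_0^T\|h-u\|^2\ge\int_0^T\|g\|^2\gtrsim\eps^2\|h_\ini-m\|^2,
\]
which implies both lower bounds.

In (c) we have $\K(\ell)\le\eps'+\ell\|\nabla\tilde\rho_\ini\|$, so $\|h-u\|\le C'(\eps+\eps')$ by (a). It remains to compare $u$ and $\tilde\rho$. We have $\|\rho_\ini-\tilde\rho_\ini\|\le\eps'$ and
\[
\frac12\ddt\|u-\tilde\rho\|^2=-\int u^{-\alpha}|\nabla(u-\tilde\rho)|^2-\int(u^{-\alpha}-\tilde\rho^{-\alpha})\nabla\tilde\rho\cdot\nabla(u-\tilde\rho)\lesssim\|\nabla\tilde\rho\|_\infty^2\|u-\tilde\rho\|^2 .
\]
The solution $\tilde\rho$ is H\"older continuous up to $t=0$ \cite[Chapter III, \S10]{LSU}. The interior gradient estimate therefore gives $\|\nabla\tilde\rho(t)\|_\infty^2\le C't^{\beta-1}$ for $t\le1$, with some $\beta>0$. For $t\ge1$ it gives exponential decay, because $\|\tilde\rho-\int\tilde\rho\|$ decays exponentially. So $\|\nabla\tilde\rho\|_\infty^2$ is integrable on $(0,\infty)$, and Gr\"onwall's lemma gives $\|u-\tilde\rho\|\le C'\eps'$.
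\end{proof}

\section{Diffusive asymptotics with vacuum}\label{sec:vac}

It suffices to prove Theorem \ref{thm:vac} when $\inf h_\ini>0$, with constants independent of the infimum. The general case follows by adding $\sigma$ to the data and letting $\sigma\to0$.

Let $\Gamma\ge1$ be a parameter and $Q=(0,\Gamma)\times\T^d$. In the three lemmas below we assume $m\ge1/\Gamma$. We write $a\preceq b$ if $a\lesssim\Gamma^pb$. The exponents $p,\beta>0$ depend only on $\alpha$ and may change from line to line.

\subsection{Filling of vacuum}

For $\xi>0$ set
\[
\mathfrak d_\xi=\rho^\alpha\big(\min\{h,\xi\}-\min\{\rho,\xi\}\big)g\ge0 .
\]
Identity \eqref{eq:entid} with $\eta(s)=\frac12(\xi-s)_+^2$ gives
\begin{equation}\label{eq:dxi}
\int_0^\infty\!\!\int\av{\mathfrak d_\xi}\le\tfrac12\eps^2\xi^2 .
\end{equation}

\begin{lem}\label{lem:fill}
If $\alpha>0$, then $|Q\cap\{\rho\le\xi\}|\preceq\eps+\xi^\alpha$ for all $\xi>0$.
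\end{lem}

\begin{proof}
Fix $(t,x)$ with $t\ge2\eps$ and consider the rays $(t-\eps s,x-sv)$, $0\le s\le2$. Probabilities refer to $\M\dd v$. For $1\le s\le2$ the law of $x-sv$ on $\T^d$ has density at least $c_d>0$. Hence
\[
\Big\langle\int_1^2\rho(t-\eps s,x-sv)\dd s\Big\rangle\ge c_dm=:8A\kappa .
\]
Let $\vartheta(v)$ be the measure of the set of $s\in[1,2]$ where $\rho\ge4A\kappa$ on the ray. Since $\rho\le A$, we have $\av\vartheta\ge4\kappa$. So $\vartheta\ge2\kappa$ with probability at least $2\kappa$.

Let $\xi\le\kappa$ and suppose that $\rho(t,x)\le\kappa\xi/2$. By Markov's inequality, with probability at least $\kappa$ we have both $\vartheta(v)\ge2\kappa$ and $h(t,x,v)\le\xi/2$. For such a ray there are two cases.

If $h\le3\xi/4$ on the whole ray, the part where $\rho\ge4A\kappa$ gives $\int_0^2\mathfrak d_\xi\dd s\gtrsim\kappa^{2+\alpha}\xi$.

Otherwise, going forward in time, $h$ falls from $3\xi/4$ to at most $\xi/2$ on a segment where $h\le3\xi/4$. It decreases only where $\rho<h$. There the square of its derivative in $s$ is $\eps^{-2}\rho^{2\alpha}g^2\le\eps^{-2}\xi^\alpha\mathfrak d_\xi$. By the Cauchy--Schwarz inequality, $\int_0^2\mathfrak d_\xi\dd s\gtrsim\eps^2\xi^{2-\alpha}$.

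Integrate over $(t,x,v)$. By Fubini's theorem and \eqref{eq:dxi},
\[
|\{t\ge2\eps,\ \rho\le\kappa\xi/2\}|\cdot\kappa\min\{\kappa^{2+\alpha}\xi,\ \eps^2\xi^{2-\alpha}\}\lesssim\eps^2\xi^2 .
\]
As $\kappa\gtrsim1/\Gamma$, this proves the lemma for levels up to $\kappa^2/2$. For higher levels it follows from $|Q|=\Gamma$.
\end{proof}

\begin{lem}\label{lem:flux}
For every $\alpha\in\R$ and $0\le s\le t\le\Gamma$,
\[
\int_0^\Gamma\|g\|^2\preceq\eps,\qquad\int_s^t\!\!\int|J|\preceq(t-s)^\beta .
\]
If $\alpha>0$, then also $\int_{Q\cap\{\rho\le\xi\}}|J|\preceq\xi^{1/2}$ for all $\xi>0$.
\end{lem}

\begin{proof}
For $\alpha\le0$ the claims follow from \eqref{eq:ent}. Let $\alpha>0$ and $\xi_0=\eps^{1/\alpha}$. For the first bound, use Lemma \ref{lem:fill} on $\{\rho\le\xi_0\}$ and \eqref{eq:ent} on its complement.

We next prove the last bound. For $\xi\le\xi_0$ it follows from Lemma \ref{lem:fill} and $\eps|J|\le(A\rho)^{1/2}$. On the layer $\{\xi/4<\rho\le\xi/2\}$, with $\xi_0\le\xi\le4A$, we have $\mathfrak d_\xi\gtrsim\xi^{1+\alpha}g^2/(\xi+h)$. Therefore
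\[
\eps^2|J|^2\le\Big\langle\frac{g^2}{\xi+h}\Big\rangle\av{|v|^2(\xi+h)}\lesssim\xi^{-1-\alpha}\av{\mathfrak d_\xi}\,\xi^{1/2}.
\]
By \eqref{eq:dxi}, the integral of $|J|^2$ over the layer is $\lesssim\xi^{3/2-\alpha}$. The layer has measure $\preceq\xi^\alpha$ in $Q$, so the integral of $|J|$ over it is $\preceq\xi^{3/4}$. Summing over dyadic layers proves the last bound.

Together with \eqref{eq:ent}, this gives $\int_s^t\!\int|J|\preceq\xi^{1/2}+\xi^{-\alpha/2}(t-s)^{1/2}$. Choose $\xi=(t-s)^{1/(1+\alpha)}$.
\end{proof}

\subsection{Finite-time and long-time asymptotics}

Set $k=1+\max\{-\alpha,0\}/2$.

\begin{lem}\label{lem:int}
For every $\alpha\in\R$ we have $\int_0^\Gamma\|h-u\|^2\dd t\preceq\eps^\beta$.
\end{lem}

\begin{proof}
Let $\delta=0$ if $\alpha\le0$, and $\delta=\eps^{1/(4\alpha)}$ if $\alpha>0$. We use Lemma \ref{lem:Hm} with $\Psi=\Phi(\cdot+\delta)$, $U=u^\delta-\delta$ and the truncated velocity. The function $\Psi'$ is monotone and $0\le\Psi'\lesssim\eps^{-1/4}$. The energy estimate for $U$ gives $\int_0^\infty\|\nabla\Psi(U)\|^2\lesssim\eps^{-1/4}$, so $\eps\|\partial_t\nabla\psi\|_{L^2(Q)}\preceq1$. Since $|z|\le A$, we also have $\|\nabla\psi\|_\infty+\|\nabla^2\psi\|\lesssim1$. Lemmas \ref{lem:darcy} and \ref{lem:flux} give
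\[
\eps\|P\|_\infty+\|P\|_{L^2(Q)}+\|E\|_{L^2(Q)}+\|N\|_{L^1(Q)}\preceq\eps^{1/4}.
\]
If $\alpha\le0$, then $|Z|\lesssim\eps$. If $\alpha>0$, then $\rho^\alpha\Psi'(\rho)=(\rho/(\rho+\delta))^\alpha$, so
\[
|Z|\lesssim\eps+|J|\mathbf 1_{\rho\le\sqrt\delta}+\sqrt\delta\,|J|,\qquad\|Z\|_{L^1(Q)}\preceq\eps+\delta^{1/4}.
\]
Finally, $(\Psi(\rho)-\Psi(U))z\gtrsim|z|^{2k}$ and $\psi(0)=0$. Integrating \eqref{eq:Hm} gives $\int_Q|z|^{2k}\preceq\eps^\beta$. We conclude using $\|U-u\|_{L^1}\le2\delta$ and the bound on $g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vac}]
The energy estimate for \eqref{eq:diff} gives $\int_0^\infty\|\nabla u^k\|^2\lesssim1$. By contraction, $\|u(t,\cdot+y)-u(t)\|_{L^1}$ is nonincreasing in $t$. Since $|a-a'|^k\le|a^k-a'^k|$ for $a,a'\ge0$, it follows that
\begin{equation}\label{eq:transl}
\|u(t,\cdot+y)-u(t)\|^2\le A\|u(t,\cdot+y)-u(t)\|_{L^1}\lesssim(|y|^2/t)^{1/(2k)} .
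\end{equation}

Assume first that $m\ge1/\Gamma$. For Lipschitz $\phi$ and $0\le s\le t\le\Gamma$, identity \eqref{eq:phi} and Lemma \ref{lem:flux} give
\[
\|h(t)-\phi\|^2-\|h(s)-\phi\|^2\preceq\|\nabla\phi\|_\infty(t-s)^\beta .
\]
The same holds for $u$: apply this inequality with the datum $\rho_\ini$ and let $\eps\to0$, using Theorem \ref{thm:sharp}. Hence
\begin{equation}\label{eq:prop}
\|h(t)-u(t)\|^2\lesssim\|h(s)-u(s)\|^2+\|u(s)-\phi\|^2+\Gamma^p\|\nabla\phi\|_\infty(t-s)^\beta .
\end{equation}
Let $1/\Gamma\le t\le\Gamma$, $\tau\le1/(2\Gamma)$ and $\ell\le1$. Take for $\phi$ the mollification of $u(s)$ at scale $\ell$, and average over $s\in[t-\tau,t]$. By Lemma \ref{lem:int} and \eqref{eq:transl},
\[
\|h(t)-u(t)\|^2\preceq\eps^\beta/\tau+\ell^\beta+\tau^\beta/\ell .
\]
With $\tau=\eps^{\beta/2}/(2\Gamma)$ and $\ell=\tau^{\beta/2}$, the right side is $\preceq$ a positive power of $\eps$.

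The norms $\|h-m\|$ and $\|u-m\|$ are nonincreasing. So for $t\ge\Gamma$,
\[
\|h(t)-u(t)\|\le\|h(\Gamma)-u(\Gamma)\|+2\|u(\Gamma)-m\| ,
\]
and the last term is $\lesssim\Gamma^{-\beta}$ by \eqref{eq:transl}. If instead $m<1/\Gamma$, then $\|h-u\|^2\le2Am\lesssim1/\Gamma$ at all times. In both cases,
\[
\sup_{t\ge1/\Gamma}\|h(t)-u(t)\|^2\lesssim\Gamma^p\eps^\beta+\Gamma^{-\beta}.
\]
Taking $\Gamma=\eps^{-\beta/(2p)}$ proves (a).

For (b), use \eqref{eq:prop} with $s=0$ and $\phi=\tilde\rho_\ini$, or the trivial bound if $m<1/\Gamma$. For $t\le1$ and every $\Gamma\ge1$ this gives
\[
\|h(t)-u(t)\|^2\le C'\big(\eps'^2+\Gamma^pt^\beta+\Gamma^{-1}\big).
\]
We take $\Gamma=t^{-\beta/(2p)}$ for $t\le\eps^\gamma$, and use (a) for later times. By contraction, $\|u-\tilde\rho\|^2\le A\eps'$. This proves (b), after decreasing $\gamma$.

Finally let $\alpha>0$. Let $h_1$ and $u_1$ be the solutions for $\eps=1$ with datum $\phi=(2+\cos2\pi x_1)/3$. They differ, by Theorem \ref{thm:sharp}(b). The solutions with datum $\eps^{1/\alpha}\phi$ are
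\[
h_\eps=\eps^{1/\alpha}h_1(t/\eps,x,v),\qquad u=\eps^{1/\alpha}u_1(t/\eps,x).
\]
Thus $\sup_t\|h_\eps-u\|=c\,\eps^{1/\alpha}$ with $c>0$, which excludes $\gamma>1/\alpha$.
\end{proof}

\section{Diffusive asymptotics in the whole space}\label{sec:whole}

Since $\av{g^2}\le A\rho$, estimate \eqref{eq:ent} shows that $g\to0$ in $L^2_{\rm loc}$. So it suffices to identify the limit of $\rho_\eps$. We pass to a subsequence with $\rho_\eps\rightharpoonup\bar\rho$ weakly-$*$; then $\int\bar\rho(t)\le m$ for a.e.\ $t$. From now on we use the truncated velocity. By Lemma \ref{lem:darcy}, for fixed $\Psi$ with $\operatorname{Var}(\Psi')<\infty$,
\begin{equation}\label{eq:darcylim}
\rho_\eps^\alpha\Psi'(\rho_\eps)\hat J+\nabla\Psi(\rho_\eps)\to0\qquad\text{in distributions.}
\end{equation}

\subsection{Convergence by compactness}

\begin{proof}[Proof of Theorem \ref{thm:whole}(a)]
If $\alpha<0$, it suffices by weak lower semicontinuity to treat the data $h_\ini+\sigma_\eps$ for arbitrary $0<\sigma_\eps\to0$.

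The flux $J$ is bounded in $L^2_{t,x}$. For $\alpha\le0$ this follows from \eqref{eq:ent}. For $0<\alpha<1$, let $a=(1+\alpha)/2$. By H\"older's inequality,
\[
\eps^2|J|^2\le\av{g^2(h+\rho)^{-a}}\av{|v|^2(h+\rho)^a}\lesssim\rho^a\av{(h^{1-a}-\rho^{1-a})g}.
\]
So \eqref{eq:ent} gives the stronger bound $\iint\rho^{\alpha-a}|J|^2\lesssim1$. Let $\bar J$ be a weak limit of $J$.

Let $\Psi=\Phi$ if $\alpha\le0$, and $\Psi=\Phi(\cdot+\delta)$ with $\delta>0$ fixed otherwise. By \eqref{eq:darcy}, $\nabla\Psi(\rho_\eps)$ is the sum of a term bounded in $L^1_{\rm loc}$ and a term tending to zero in $H^{-1}_{\rm loc}$. It is also bounded in $W^{-1,\infty}$, so it is precompact in $H^{-1}_{\rm loc}$ by Murat's lemma. We apply the div-curl lemma in $(t,x)$ to $(\rho_\eps,J)$ and $(\Psi(\rho_\eps),0)$; see \cite{E90} for both lemmas. It shows that the weak limit of $\rho_\eps\Psi(\rho_\eps)$ is the product of the weak limits of the factors. As $\Psi$ is strictly increasing, $\rho_\eps\to\bar\rho$ strongly in $L^2_{\rm loc}$.

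If $\alpha\le0$, \eqref{eq:darcylim} now gives $\bar J=-\nabla\Phi(\bar\rho)$. If $\alpha>0$, it gives
\[
\big(\bar\rho/(\bar\rho+\delta)\big)^\alpha\bar J=-\nabla\Phi(\bar\rho+\delta).
\]
The stronger bound shows that $\bar J=0$ where $\bar\rho=0$, so $\delta\to0$ leads to the same identity. Passing to the limit in the continuity equation, we see that $\bar\rho$ is a weak solution in the stated class.

Uniqueness is classical. For two solutions, the field $Y=\int_0^t\nabla(\Phi(u_1)-\Phi(u_2))$ satisfies $\nabla\cdot Y=u_1-u_2$. Hence
\[
\frac12\ddt\|Y\|^2=-\int(u_1-u_2)(\Phi(u_1)-\Phi(u_2))\le0 ,
\]
and $Y=0$. To justify the integration by parts, use $(\Phi(u_i)-\kappa)_+\in H^1$ and let $\kappa\to0$.
\end{proof}

\subsection{Extinction}

For $t\ge0$ define the lower semicontinuous function
\[
\ur(t,x)=\liminf_{\eps\to0,\ (t',x')\to(t,x),\ t'\ge0}\rho_\eps(t',x').
\]
We use it only in case (c), where $\rho_\eps$ is continuous. Note that $\ur\le\bar\rho$ a.e. The next proposition proves Theorem \ref{thm:whole}(b), since a bounded nonnegative sequence with weak limit zero tends to zero in $L^2_{\rm loc}$.

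\begin{prp}\label{prp:ext}
Let $\alpha\ge1$. If $(d,\alpha)\ne(2,1)$, then $\bar\rho=0$. In case (c), if $\ur>0$ on $(0,m/4\pi)\times\R^2$, then $\bar\rho=0$ for $t>m/4\pi$.
\end{prp}

\begin{proof}
For $\xi=1/3,1/4,\dots$ let $\Psi_\xi(s)=\log(1+s/\xi)/\log(1/\xi)$. Let $B_\xi$ be the weak-$*$ limit of $\Psi_\xi(\rho_\eps)$ along a diagonal subsequence. By concavity, $s/A\le\Psi_\xi(s)\le s/\xi$ on $[0,A]$. Hence
\begin{equation}\label{eq:B}
B_\xi\ge\bar\rho/A,\qquad\int B_\xi(t)\dd x\le m/\xi .
\end{equation}

Fix $\xi$ and $\kappa>0$, and let $\eta''(s)=s^\alpha\Psi_\xi'(s)^2+\kappa$. By uniform continuity there is $\kappa'>0$ such that
\[
(\eta'(h)-\eta'(\rho))g\ge\rho^\alpha\Psi_\xi'(\rho)^2g^2\qquad\text{if }|g|\le\kappa' .
\]
Split the velocity average in $\rho^\alpha\Psi'_\xi(\rho)\hat J$ into the parts $|g|>\kappa'$ and $|g|\le\kappa'$. By \eqref{eq:ent}, the first part is $O(\eps V)$ in $L^1_{t,x}$. The squared $L^2_{t,x}$ norm of the second is at most $c_\eps^2m\int_0^A\eta''$. Using \eqref{eq:darcylim} and letting $\eps\to0$, then $\kappa\to0$, we get $\iint|\nabla B_\xi|^2\le m\int_0^As^\alpha\Psi_\xi'^2\dd s$. Therefore
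\begin{equation}\label{eq:cap}
\limsup_{\xi\to0}\ \log(1/\xi)\int_0^\infty\!\!\int|\nabla B_\xi|^2\le\begin{cases}m,&\alpha=1,\\0,&\alpha>1.\end{cases}
\end{equation}
If $d\ge3$, the Sobolev inequality and \eqref{eq:B} give $\bar\rho=0$.

Let $d=2$. By symmetrisation and the formula for the capacity of an annulus, every $0\le B\in H^1(\R^2)$ satisfies
\[
\int|\nabla B|^2\ge\frac{4\pi(\theta-\kappa)^2}{\log\big(|\{B>\kappa\}|/|\{B\ge\theta\}|\big)}
\]
whenever $0<\kappa<\theta$ and $|\{B\ge\theta\}|>0$. With \eqref{eq:B}, this gives for a.e.\ $t$
\[
I(t):=\liminf_{\xi\to0}\ \log(1/\xi)\int|\nabla B_\xi(t)|^2\ge4\pi\|\bar\rho(t)\|_\infty^2/A^2 .
\]
By Fatou's lemma, $\int_0^\infty I$ is at most the right side of \eqref{eq:cap}. This settles $\alpha>1$. In case (c), $B_\xi\ge\Psi_\xi(\ur)$, and $\Psi_\xi(\ur)\to1$ locally uniformly where $\ur>0$. So $I\ge4\pi$ a.e.\ on $(0,m/4\pi)$. Since $\int_0^\infty I\le m$, we have $I=0$ at a.e.\ later time.
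\end{proof}

\section{The logarithmic diffusion limit}\label{sec:crit}

In this section $d=2$ and $\alpha=1$. If $h$ solves \eqref{eq:h}, then
\begin{equation}\label{eq:scale}
c^{-1}h(t_0+c\ell^2t,\,x_0+\ell x,\,v)\quad\text{solves \eqref{eq:h} with $\eps$ replaced by }\eps/(c\ell).
\end{equation}
We shall only prove lower bounds. It is therefore harmless to call $h\ge0$ a solution in a region if it satisfies \eqref{eq:h} along the characteristic segments in that region, apart from an upward jump at one time. In particular, if $\rho_\ini\ge c$ on a ball, we can extend $h$ by the constant $c$ to negative times in that ball.

\subsection{Two local estimates}

The first estimate applies where collisions dominate.

\begin{lem}\label{lem:cons}
Let $h$ be a solution in $\mathcal N=[t_0-\eps\ell,t_0]\times\bar B_\ell(x_0)$. Let $U=e^W$, where
\[
|(\eps\ell\partial_t)^j(\ell\nabla)^kW|\le M\quad\text{in $\mathcal N$ for }1\le j+k\le3 .
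\]
If $\rho\ge U$ in $\mathcal N$ with equality at $(t_0,x_0)$, then at that point
\[
\Delta W+\eps^2\partial_t^2W-\partial_tU\le C(M)\frac\eps{\ell^3U}.
\]
\end{lem}

\begin{proof}
Measure time in units of $\eps\ell$, length in units of $\ell$, and $h,U$ in units of $U(t_0,x_0)$. Move the point to the origin. With $\kappa=\eps/(\ell U(t_0,x_0))$ and $\mathsf D=\partial_t+v\cdot\nabla$, the equation becomes $\kappa\mathsf Dh=\rho(\rho-h)$. The claim becomes
\[
\Delta W+\partial_t^2W-\kappa^{-1}\partial_tW\le C\kappa .
\]
This is trivial unless $\kappa$ is small. The function $H=U-\kappa\mathsf DW+\kappa^2U^{-1}\mathsf D^2W$ satisfies
\[
\kappa\mathsf DH=U(U-H)+\kappa^3\mathsf D(U^{-1}\mathsf D^2W).
\]
Let $|v|\le\kappa^{-1/4}$, so that $H\le2U$. Where $h<H$ we have $\rho\ge U\ge h/2$, and hence $\rho(\rho-h)\ge U(U-h)$. Therefore
\[
\kappa\mathsf D(H-h)_+\le-U(H-h)_++C\kappa^3(1+|v|)^3 .
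\]
Integrate along the characteristic ending at the origin, over a time $\kappa^{1/2}$. It stays in the cylinder, where $U$ is comparable to $1$. We obtain $h\ge H-C\kappa^3(1+|v|)^3$ at the origin. The velocities $|v|>\kappa^{-1/4}$ contribute $O(\kappa^3)$ to $\av H$. Thus, at the origin,
\[
1=\av h\ge\av H-C\kappa^3=1-\kappa\partial_tW+\kappa^2(\Delta W+\partial_t^2W)-C\kappa^3 .\qedhere
\]
\end{proof}

The second estimate concerns the profile $|x|^{-2}$, whose diffusive flux through circles is $4\pi$. It says that this lower bound improves itself even where the mean free path is large.

\begin{lem}\label{lem:kin}
Let $\eps=1$ and $q_1>0$. The following holds for all sufficiently large $n$. Let $h$ be a solution in $[-n^2,0]\times\bar B_{2n}$ such that
\[
\rho(t,x)\ge(1-1/n)|x|^{-2}\qquad\text{for }-n^2\le t\le0,\quad1/n\le|x|\le n .
\]
Then $\rho(0,x)>|x|^{-2}$ for $q_1\le|x|\le2n$.
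\end{lem}

\begin{proof}
For $U,H\ge0$ let $\mathcal Q(U,H)=\min_{\rho\ge U}\rho(\rho-H)$. This function is locally Lipschitz, nondecreasing in $U$, nonincreasing in $H$, and at least $-H^2/4$. Wherever $\rho\ge U$, we have $(\partial_t+v\cdot\nabla)h\ge\mathcal Q(U,h)$.

\emph{Step 1: an explicit subsolution.} For $x,v\ne0$ set
\begin{equation}\label{eq:H}
H_*(x,v)=\frac1{|x|^2\big(\sqrt{1+4|v|^2|x|^2}-2v\cdot x\big)} .
\end{equation}
Write $S=\sqrt{1+4|v|^2|x|^2}$ and $a=S-2v\cdot x>0$. The mean of $1/a$ over the directions of $v$ is $(S^2-4|v|^2|x|^2)^{-1/2}=1$. Hence $\av{H_*}=|x|^{-2}$. We claim that
\begin{equation}\label{eq:sub}
v\cdot\nabla H_*<\mathcal Q(|x|^{-2},H_*).
\end{equation}
Since $v\cdot\nabla a=-2|v|^2a/S$, we have
\[
v\cdot\nabla(1/H_*)=a\Big(S-a-\frac{S^2-1}{2S}\Big)=a(\Theta-a),\qquad\Theta:=\frac12\Big(S+\frac1S\Big)>1 .
\]
With $p=\rho/H_*$, inequality \eqref{eq:sub} says that $a(\Theta-a)>p(1-p)$ for all $p\ge a$. If $a\ge1/2$, this follows from $p(1-p)\le a(1-a)$. Let $a<1/2$. From $(S-a)^2\le S^2-1$ we get $S\ge(a+1/a)/2$. As $\Theta$ increases with $S$,
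\[
a(\Theta-a)\ge\frac14+a^2\Big(\frac1{1+a^2}-\frac34\Big)>\frac14\ge p(1-p).
\]
This proves \eqref{eq:sub}.

Suppose now that the lemma fails along a sequence $n\to\infty$, for solutions $h_n$ at points $x_n$. We may assume that $x_n$ converges or that $|x_n|\to\infty$.

\emph{Step 2: the case $x_n\to x\ne0$.} Fix $v$ not parallel to $x$, and write $H_*(s)=H_*(x+sv,v)$. Let $H^\Sigma$ solve
\[
\dot H=\mathcal Q(|x+sv|^{-2},H)\quad\text{on }[-\Sigma,0],\qquad H(-\Sigma)=0 .
\]
Comparison and continuous dependence for this ODE give $\liminf h_n(0,x_n,v)\ge H^\Sigma(0)$. As $\Sigma\to\infty$, the functions $H^\Sigma$ increase to a bounded solution $H^\infty$. By \eqref{eq:sub} and the monotonicity of $\mathcal Q$, the function $(H_*-H^\Sigma)_+$ is nonincreasing. Since $H_*(-\Sigma)\to0$, we get $H^\infty\ge H_*$. Equality at $s=0$ is impossible, because \eqref{eq:sub} would then give $H^\infty<H_*$ for small $s<0$. By Fatou's lemma,
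\[
\liminf\rho_n(0,x_n)>\av{H_*(x,\cdot)}=|x|^{-2},
\]
which is a contradiction.

\emph{Step 3: the case $r_n=|x_n|\to\infty$.} Describe the velocities with $v\cdot x_n>0$ by their speed and by $b=r_n\sin\vartheta$, where $\vartheta$ is the angle between $v$ and $x_n$. Fix the speed and $b\ne0$. The backward characteristic from $(0,x_n)$ passes at distance $|b|$ from the origin after a time at most $r_n/|v|=o(n^2)$. By the hypothesis on $\rho_n$ during the preceding unit of time, $h_n\ge c(b,|v|)>0$ at that moment, for large $n$. Afterwards $\dot h_n\ge-h_n^2/4$. Hence
\[
1/h_n(0,x_n,v)\le1/c+r_n/(4|v|),\qquad\liminf r_nh_n(0,x_n,v)\ge4|v| .
\]
Since $\mathrm d\vartheta\ge\mathrm db/r_n$, Fatou's lemma gives $\liminf r_n^2\rho_n(0,x_n)\ge\int_\R\frac{\mathrm db}{2\pi}\av{4|v|}=\infty$. This is again a contradiction.
\end{proof}

\subsection{Generation of lower bounds}

\begin{prp}\label{prp:tail}
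For each $\eta\in(0,\frac12)$ there are $\Lambda,\tau,c>0$ with the following property. Suppose that, for all small $\eps$, $h_\eps$ is a continuous solution for $t\ge0$ which extends as a solution to $[-\Lambda\eps,0]\times B_\Lambda$, with $\rho_\eps\ge1$ in this cylinder. Then $\rho_\eps\ge c$ on $[0,\tau]\times B_{1/2}$ for small $\eps$, and
\[
\ur(t,x)\ge c\,t\,(1+|x|)^{-2-2\eta}\qquad\text{for }0<t\le\tau,\quad x\in\R^2 .
\]
\end{prp}

\begin{proof}
Shift time by $\Lambda\eps$, so that $\rho\ge1$ on $[0,\Lambda\eps]\times B_\Lambda$. We build a barrier for $\Lambda\eps/2\le t\le2\tau$. The constants $\mu,B,K,n$ are chosen in this order and depend only on $\eta$. Then $\tau$ is taken small and $\Lambda$ large. The symbol $o(1)$ refers to $\tau\to0$, $\Lambda\to\infty$, and is uniform in $\eps$.

\emph{Step 1: the barrier.} Let $r=|x|$ and
\begin{gather*}
y=r^2-1+B\sqrt t,\qquad\zeta=y/\sqrt t,\qquad F(y)=y^{-2}(1+y^\eta)^{(1-\eta)/\eta},\\
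R(t)=(t/\eps)^{1/(1+2\eta)},\qquad q=\eta/(4K),\qquad R_*(t)=\mu q^{-2\eta}R(t),
\end{gather*}
where $\mu\le1/4$, $B\ge2$ and $K\ge1$. Note that $1/R=o(1)$ and $\eps R/t=R^{-2\eta}=o(1)$. Take $n$ from Lemma \ref{lem:kin} with $q_1=qR/R_*=q^{1+2\eta}/\mu$, so large that $1/n<q_1<n/2$. Define
\begin{align*}
U_1&=\mu\big(2-\sqrt t-e^{4(\zeta-1)}\big)&&\text{for }\zeta\le1.1,\\
U_2&=\mu\,t\,F(y)\,e^{Kr/R}&&\text{for }\zeta\ge0.9,\ r\le2qR,\\
U_3&=\eps R_*/r^2&&\text{for }qR\le r\le2nR_* .
\end{align*}
On the compact set $\mathcal S=\{\Lambda\eps/2\le t\le2\tau,\ r\le2nR_*(t)\}$, let $U$ be the maximum of those $U_i$ which are defined.

For $0.9\le\zeta\le1.1$ we have $U_1=\mu(2-e^{4(\zeta-1)}+o(1))$ and $U_2=\mu(\zeta^{-2}+o(1))$. The function $2-e^{4(\zeta-1)}-\zeta^{-2}$ is concave, positive at $0.9$ and zero at $1$. So $U_1>U_2$ for $0.9\le\zeta\le0.95$, and $U_2>U_1$ for $1.05\le\zeta\le1.1$.

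For $R_*/n\le r\le2qR$ we have
\[
\frac{U_2}{\eps R_*/r^2}=\Big(\frac{qR}r\Big)^{2\eta}e^{Kr/R}\,(1+o(1)).
\]
This is greater than $1$ for $r\le qR$. It is less than $1$ for $r\ge\frac32qR$, because $e^{\eta/2}<(3/2)^{2\eta}$. It follows that $U$ is continuous, $U<1$, $U_1\ge\mu/3$, and
\begin{equation}\label{eq:U3}
U\ge\eps R_*/r^2\qquad\text{for }R_*/n\le r\le2nR_* .
\end{equation}

We claim that $\rho>U$ on $\mathcal S$. This proves the proposition, since $U_2\ge\mu tr^{-2-2\eta}$ and $R(t)\to\infty$ as $\eps\to0$ for fixed $t>0$.

For $t\le2\Lambda\eps$ we have $2nR_*=o(\Lambda)$, so this part of $\mathcal S$ lies over $B_\Lambda$. In particular the claim holds for $t\le\Lambda\eps$. If it fails, there is a first time $t_0>\Lambda\eps$ and a point $x_0$ at which $\rho=U=U_i$ for some $i$. The cylinders used below have height $o(t_0)$ and lie over $\bar B_{2nR_*(t_0)}$, so $h$ is a solution in them.

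\emph{Step 2: contact with $U_1$.} Here $\zeta\le1.05$ and $r\le1$. Put $\mathcal E=e^{4(\zeta-1)}$. Since $|\nabla\zeta|\le2/\sqrt t$ and $\Delta\zeta=4/\sqrt t$, we have $\Delta\log U_1\ge-C_0\mathcal E/t$ with an absolute constant $C_0$. Since $\partial_t\zeta=(B-\zeta)/(2t)$,
\[
-\partial_tU_1\ge\frac\mu{2\sqrt t}+2\mu(B-2)\frac{\mathcal E}t .
\]
Choose $B=2+C_0/(2\mu)$. Then $\Delta\log U_1-\partial_tU_1\ge\mu/(2\sqrt t)$.

Take $\ell=c_*\sqrt{t_0}$, with a small absolute constant $c_*$. The cylinder of Lemma \ref{lem:cons} lies in the domain of $U_1$. On it $|t^j\partial_t^j(\ell\nabla)^k\log U_1|\le C$ for $1\le j+k\le3$, and $\eps\ell\le t$. The lemma gives
\[
\frac\mu{2\sqrt{t_0}}\le C\Big(\frac\eps{t_0^{3/2}}+\frac{\eps^2}{t_0^2}\Big)\le\frac C{\Lambda\sqrt{t_0}},
\]
which is false for large $\Lambda$.

\emph{Step 3: contact with $U_2$.} Here $\zeta\ge0.95$ and $r\le\frac32qR$. The function
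\[
\nu(y)=-yF'/F=2-(1-\eta)\frac{y^\eta}{1+y^\eta}
\]
is decreasing and at least $1$. So $(\log F)''\ge y^{-2}$. Since $r^2-y=1-B\sqrt t\ge1/2$,
\[
\Delta\log F(y)=-4\nu'+4(r^2-y)(\log F)''\ge\frac{4\eta(1-\eta)y^{\eta-1}}{(1+y^\eta)^2}+\frac2{y^2}\ge4\mu F .
\]
The last inequality fixes $\mu=\mu(\eta)$; it can be satisfied because $F$ is comparable to $y^{-2}+y^{-1-\eta}$. Both $F(y)$ and $Kr/R$ decrease in time, and $Kr/R\le\eta/2$. Hence $\partial_tU_2\le U_2/t\le2\mu F$, and
\[
\Delta\log U_2-\partial_tU_2\ge2\mu F+\frac K{rR}.
\]

Take $\ell=c_*y/r$, evaluated at the contact point; note that $\ell\le c_*r$. The cylinder of Lemma \ref{lem:cons} lies in the domain of $U_2$. On it $|t^j\partial_t^j(\ell\nabla)^k\log U_2|\le C$ for $1\le j+k\le3$. This constant is independent of $K$, because $Kr/R\le\eta/2$. The lemma gives, at the contact point,
\begin{equation}\label{eq:contact}
2\mu F+\frac K{rR}\le C\Big(\frac\eps{\ell^3U_2}+\frac{\eps^2}{t^2}\Big),
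\end{equation}
with $C$ independent of $K$. If $y\le1$, then $\ell$ is comparable to $y$ and $U_2$ to $t/y^2$. The right side of \eqref{eq:contact} is then at most $CF/\Lambda$. If $y\ge1$, then $\ell$ is comparable to $r$ and $U_2$ to $tr^{-2-2\eta}$. As $r\le R$, the right side is then at most
\[
C\Big(\frac{(r/R)^{2\eta}}{rR}+R^{-2-4\eta}\Big)\le\frac C{rR}.
\]
So \eqref{eq:contact} is false if $K$, and then $\Lambda$, are large.

\emph{Step 4: contact with $U_3$.} Rescale by \eqref{eq:scale} about $(t_0,0)$, with $\ell=R_*(t_0)$ and $c=\eps/\ell$. This makes $\eps=1$. During the time $n^2\eps R_*(t_0)=o(t_0)$ before $t_0$, we have $1-1/n\le R_*(t)/R_*(t_0)\le1$. By \eqref{eq:U3}, the rescaled solution satisfies the hypothesis of Lemma \ref{lem:kin}. That lemma gives $\rho>U_3$ at the contact point. This last contradiction proves the claim.
\end{proof}

\subsection{Selection of the maximal solution}

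We shall use the following consequence of Lemma \ref{lem:cons}.

\begin{lem}\label{lem:comp}
Let $0<t_1<t_2$ and let $\mathcal B$ be a closed ball. Let $w>0$ be a smooth solution of $\partial_tw=\Delta\log w$ on $[t_1,\infty)\times\mathcal B$. If $w<\ur$ on the parabolic boundary of $[t_1,t_2]\times\mathcal B$, then $w\le\ur$ on $[t_1,t_2]\times\mathcal B$.
\end{lem}

\begin{proof}
By lower semicontinuity we may increase $t_2$ slightly. For $\kappa>0$, the function
\[
w_\kappa(t)=e^{-\kappa(t-t_1)}\,w\big(t_1+(e^{\kappa(t-t_1)}-1)/\kappa\big)
\]
satisfies $\Delta\log w_\kappa-\partial_tw_\kappa=\kappa w_\kappa>0$. It tends to $w$ uniformly as $\kappa\to0$. Fix a small $\kappa$. By compactness, $\rho_\eps>w_\kappa$ in a fixed neighbourhood of the parabolic boundary for all small $\eps$. At a first contact point, Lemma \ref{lem:cons} would apply with $\ell$ independent of $\eps$ and give $\kappa w_\kappa\le C\eps$. So $\rho_\eps>w_\kappa$ in the whole cylinder for small $\eps$. Let $\eps\to0$ and then $\kappa\to0$.
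\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}(c)]
Let $T^*$ be the supremum of the times $T$ such that $\ur>0$ on $(0,T)\times\R^2$. The datum is bounded below on some ball. So $T^*>0$, by Proposition \ref{prp:tail} and the scaling \eqref{eq:scale}.

Let $I\subset(0,T^*)$ be a compact interval. For small $\eps$, $\rho_\eps$ is uniformly bounded below near $I\times\bar B_1$. Apply the rescaled proposition, starting a fixed short time before each $t\in I$. This gives
\begin{equation}\label{eq:tail}
\ur(t,x)\ge c(I,\eta)(1+|x|)^{-2-2\eta}\qquad\text{for }t\in I\text{ and every }\eta\in(0,\tfrac12).
\end{equation}

\emph{Step 1: the initial trace.} We show that $\ur(0,\cdot)\ge\rho_\ini$. Let $0<c_0<c_0'<\rho_\ini(x_0)$. By Proposition \ref{prp:tail} there are $r_1,\tau_1,c_1>0$ such that $\rho_\ini\ge c_0'$ on $B_{r_1}(x_0)$, and $\rho_\eps\ge c_1$ on $[0,\tau_1]\times B_{r_1}(x_0)$ for small $\eps$. Extend $h$ by $c_0'$ to negative times in this ball. Let
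\[
w=c_0-4c_0r_1^{-2}|x-x_0|^2-K't ,
\]
with $K'$ so large that $\Delta\log w-\partial_tw\ge1$ wherever $w\ge c_1/2$. At a first contact point of $\rho_\eps$ and $w$ in $[0,\tau_1]\times B_{r_1}(x_0)$, we would have $w\ge c_1$ and $|x-x_0|\le r_1/2$. Lemma \ref{lem:cons}, with a small fixed $\ell$, excludes this for small $\eps$. Hence $\ur(0,x_0)\ge c_0$.

\emph{Step 2: the rate of loss is at most $4\pi$.} Let $0<t_1<t_2<T^*$, and let $\chi\in C_c^\infty$ satisfy $0\le\chi<\ur(t_1)$. For large $n$, let $w$ solve $\partial_tw=\Delta\log w$ in $B_n$, with boundary value $b_n=n^{-2-3\eta}$ and $w(t_1)=\chi+b_n$. By \eqref{eq:tail} and Lemma \ref{lem:comp}, $w\le\ur\le A$ up to time $t_2$. Green's formula gives
\[
\ddt\int_{B_n}w\log\frac n{|x|}\dd x=2\pi\big(\log b_n-\log w(t,0)\big)\ge-2\pi\big((2+3\eta)\log n+\log A\big).
\]
Integrate in time, divide by $\log n$ and let $n\to\infty$. We obtain
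\[
\int\ur(t_2)\ge\int\chi-2\pi(2+3\eta)(t_2-t_1).
\]
Now let $\eta\to0$, $\chi\uparrow\ur(t_1)$ and $t_1\to0$. By Step 1 and Fatou's lemma,
\begin{equation}\label{eq:low}
\int\ur(t)\dd x\ge m-4\pi t\qquad\text{for }0<t<T^* .
\end{equation}

\emph{Step 3: the rate of loss is at least $4\pi$.} On each compact subset of $(0,T^*)\times\R^2$ we have $\rho_\eps\ge c>0$ for small $\eps$. Use \eqref{eq:darcylim} with a smooth $\Psi$ equal to $\log$ on $[c,A]$. It gives $\partial_t\bar\rho=\Delta W$, where $W$ is a weak limit of $\log\rho_\eps$. We have $\log\ur\le W\le\log\bar\rho$, the second inequality by concavity. By \eqref{eq:ent}, $\nabla W\in L^2_{\rm loc}$.

For a.e.\ $0<t_1<t_2<T^*$, the mean $\bar W$ of $W$ over $(t_1,t_2)$ satisfies $\Delta\bar W=(\bar\rho(t_2)-\bar\rho(t_1))/(t_2-t_1)$. Let $2\pi\nu$ be the integral of the right side. Then the mean of $\bar W$ over the circle $|x|=r$ is $(\nu+o(1))\log r$ as $r\to\infty$. By Jensen's inequality, the exponential of this mean is integrable against $r\dd r$ at infinity. So $\nu\le-2$. Letting $t_1\to0$ gives
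\begin{equation}\label{eq:up}
\int\bar\rho(t)\dd x\le m-4\pi t\qquad\text{for a.e. }t\in(0,T^*).
\end{equation}
In particular $T^*\le m/4\pi$.

Since $\ur\le\bar\rho$, estimates \eqref{eq:low} and \eqref{eq:up} give $\bar\rho=\ur$ a.e.\ for $t<T^*$. Then $(\bar\rho-\rho_\eps)_+\to0$ a.e., so the weak convergence is strong in $L^2_{\rm loc}$. Also $W=\log\bar\rho$. Thus $\bar\rho$ is a weak solution which is locally bounded above and below, and it has a smooth representative. It takes the datum $\rho_\ini$ in $L^1$, by Step 1 and because its mass is at most $m$. It lies below the maximal solution $u$ and has the same mass. Hence $\bar\rho=u$ for $t<T^*$.

\emph{Step 4: $T^*=m/4\pi$.} Suppose that $T^*<m/4\pi$. Then $u\ge2c_1>0$ on $[T^*/2,T^*]\times\bar B_2$, for some $c_1$. Fix $t\in(T^*/2,T^*)$, and choose $0<c_2<c_1$ with $c_2<\ur$ on $[T^*/2,t]\times\bar B_2$. For a.e.\ $t_1\in(T^*/2,t)$, the open set $O=\{x\in B_2:\ur(t_1,x)>c_1\}$ has full measure in $B_2$. Take $0\le\chi_j\in C_c^\infty(O)$ increasing to $\mathbf 1_O$.

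Consider the solutions in $B_2$ with boundary value $c_2$ and value $c_2+(c_1-c_2)\chi_j$ at time $t_1$. By Lemma \ref{lem:comp} they lie below $\ur$ up to time $t$. By uniform parabolicity they converge, locally uniformly after time $t_1$, to the solution with boundary value $c_2$ and initial value $c_1$. If $t_1$ is close enough to $t$, this solution is at least $c_1/2$ on $B_1$ at time $t$.

We have shown that $\ur\ge c_1/2$ on $(T^*/2,T^*)\times B_1$. Proposition \ref{prp:tail}, rescaled and started just before $T^*$, now gives $\ur>0$ beyond $T^*$. This contradicts the definition of $T^*$.

Thus $\rho_\eps\to u$ for $t<m/4\pi$. By Proposition \ref{prp:ext}, $\rho_\eps\to0=u$ for $t>m/4\pi$. The limit does not depend on the subsequence, so the whole family converges.
\end{proof}

\end{document}
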